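\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tS}{\widetilde S}
\newcommand{\ov}{\overline}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Rational points on singular cubic surfaces]{On the growth of rational points on singular cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cubic surface $x_0x_1x_3=x_2(x_0+x_1)(x_0+x_2)$, of singularity type $\A_3+\A_1$, is shown to have $B^{1+o(1)}$ rational points of height at most $B$ outside its lines, as predicted by Batyrev and Manin. We also obtain the bound $O_\ve(B^{6/5+\ve})$ for every split singular cubic surface of type other than $\A_1$ and $\A_2$, and the bound $O_\ve(B^{10/9+\ve})$ when there are at least three singular points.
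\end{abstract}

\maketitle

\section{Introduction}

Let $S\subset\PP^3$ be a normal cubic surface over $\Q$ which is not a cone, and let $U$ be the complement of its lines. Write $H$ for the usual height on $\PP^3(\Q)$, and put
$$
N_{U,H}(B)=\#\{x\in U(\Q):H(x)\le B\}.
$$
We call $S$ split if the Galois group acts trivially on the geometric Picard group of its minimal desingularisation $\tS$. For such surfaces Manin's conjecture \cite{FMT} predicts that $N_{U,H}(B)\sim cB(\log B)^6$. Its first approximation is the linear growth conjecture of Batyrev and Manin \cite{BM}, which says that
\begin{equation}\label{lin}
N_{U,H}(B)\ll_\ve B^{1+\ve}.
\end{equation}

No non-singular cubic surface with a rational point is known to satisfy \eqref{lin}. Heath-Brown \cite{HB97} obtained the exponent $4/3$ when there are three coplanar rational lines, and Salberger \cite{Sal} obtained $12/7$ for all non-singular surfaces. The singular surfaces fall into twenty types \cite{BW}. The asymptotic formula is known for the toric surface of type $3\A_2$ \cite{BT}, and it was proved for the surface of type $\mathbf E_6$ by de la Bret\`eche, Browning and Derenthal \cite{BBD}. Surfaces of types $\mathbf D_5$, $\A_5+\A_1$, $2\A_2+\A_1$ and $\mathbf D_4$ followed \cite{BrD,BaD,LB1,LB2}. For Cayley's surface, of type $4\A_1$, the order of magnitude is due to Heath-Brown \cite{HB03}, and the asymptotic formula is the subject of recent work of Zhao \cite{Zhao}.

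This paper is mainly concerned with the types $2\A_1$, $\A_3$, $\A_2+\A_1$, $3\A_1$, $\A_4$ and $\A_3+\A_1$, for which we know of no exponent below $4/3$ in the literature. Over $\ov\Q$ there is just one surface of the last type, and it has the split model
\begin{equation}\label{S}
x_0x_1x_3=x_2(x_0+x_1)(x_0+x_2).
\end{equation}
Our first result settles \eqref{lin} for it.

\begin{thm}\label{t1}
Let $\ve>0$ and let $S$ be the surface \eqref{S}. Then
$$
N_{U,H}(B)\ll_\ve B^{1+\ve}.
$$
\end{thm}

The exponent is sharp, since one smooth conic with a rational point already contributes $\gg B$. Our second result applies to whole families. Recall that the $(-2)$-curves on $\tS$ form a Dynkin diagram.

\begin{thm}\label{t2}
Let $\ve>0$ and let $S$ be split. If the Dynkin diagram of $S$ has a full subdiagram of one of the types below, then $N_{U,H}(B)\ll_{S,\ve}B^{\theta+\ve}$.
$$
\begin{array}{c|ccccc}
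\text{subdiagram}&2\A_1&\A_2+\A_1&\A_4&3\A_1&2\A_2\\ \hline
\theta&6/5&7/6&8/7&10/9&1
\end{array}
$$
The exponent $6/5$ also holds when $S$ is not split, provided that some pair of distinct singular points is stable under the Galois group.
\end{thm}

The first column covers eighteen of the twenty types. We stress that these theorems fall short of Manin's conjecture. We do not obtain an asymptotic formula for \eqref{S}, and we prove nothing new about non-singular surfaces or about the types $\A_1$ and $\A_2$.

Both proofs use conic bundles, as in \cite{HB97,BSJ,FL}. In the usual argument each of the $Z^2$ fibres of height at most $Z$ is allowed $O(B^\ve)$ points beyond its expected share. A non-reduced fibre forces the parameter of most points to have a large square factor, so that far fewer fibres should be needed. The following result makes this precise for any pencil of rational curves with at most two non-reduced members. Here $H_D$ denotes a multiplicative Weil height attached to a divisor class $D$, and $\rad n$ is the product of the primes dividing $n$.

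\begin{thm}\label{t3}
Let $X$ be a smooth projective surface over $\Q$, and let $\pi:X\to\PP^1$ be a morphism whose generic fibre is a smooth conic. Let $\varphi\in\Z[t_0,t_1]$ be a non-singular quadratic form such that every geometric fibre above $\varphi\ne0$ is reduced. For $x\in X(\Q)$ write $\pi(x)=(t_0:t_1)$ with coprime integers $t_0,t_1$. Then for $B,Y,Z\ge1$, the number of $x\in X(\Q)$ lying on smooth fibres, with $\varphi(t_0,t_1)\ne0$ and
$$
H_{-K_X}(x)\le B,\qquad H(\pi(x))\le Z,\qquad \rad\varphi(t_0,t_1)\le Y,
$$
is $O_\ve(Z^\ve(B+Y))$.
\end{thm}

Theorem \ref{t2} follows from this and from some identities in $\Pic(\tS)$. The same reasoning applies in degree two. A Heron triangle is a triangle with integral sides and integral area, and the next result improves on the exponent $25/13$ of Ionascu, Luca and St\u anic\u a \cite{ILS}.

\begin{thm}\label{t4}
There are $O_\ve(B^{6/5+\ve})$ Heron triangles of perimeter at most $B$.
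\end{thm}

Theorem \ref{t1} requires more. We pass to a universal torsor, which is cut out by two equations. Three conic bundles dispose of most ranges of the variables, but in some ranges each of them needs $B^{15/14}$ fibres. There we eliminate two variables and obtain a single congruence, to a modulus $b^2\xi$. After Poisson summation the resulting exponential sum factors into an incomplete Kloosterman sum modulo $b$ and a sum over fractions modulo $b^2\xi$. A large sieve inequality removes the second sum. The off-diagonal terms that it leaves are solutions of an equation $n_1z_1^2+n_2z_2^2+n_3z_3^2=0$, with $z_3=b$, and these can be counted sharply.

We prove Theorem \ref{t3} in \S\ref{pencil} and adapt it to cubic surfaces in \S\ref{conic}. The analytic tools are collected in \S\ref{tools}. The proof of Theorem \ref{t1} occupies \S\S\ref{torsor}--\ref{end}, and Theorems \ref{t2} and \ref{t4} are proved in \S\ref{last}.

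We write $e(z)=e^{2\pi iz}$. Implied constants may depend on $\ve$, on the surface and on the fixed geometric data attached to it. The value of $\ve$ may change from line to line.

\section{Pencils of rational curves}\label{pencil}

We keep the hypotheses of Theorem \ref{t3}. Let $F$ be the class of a fibre, and let $\Lambda$ be the reduced inverse image of $\{\varphi=0\}$. If the geometric fibres are written as $\sum m_CC$, then
\begin{equation}\label{Lam}
\Lambda\sim2F-\sum_C(m_C-1)C,
\end{equation}
where $C$ runs over the components of all the fibres. Put $T=-K_X-\Lambda$. Standard facts about heights and adelic metrics will be used freely; see \cite[Chapter 2]{BG}.

\begin{lem}\label{fibre}
Let $t\in\PP^1(\Q)$ be such that $\pi^{-1}(t)$ is smooth, and let $V>0$. Then $\pi^{-1}(t)$ has $O(H(t)^\ve(1+V))$ rational points $x$ with $H_T(x)\le V$.
\end{lem}

\begin{proof}
We first interpret $T$ as the tangent bundle along the fibres. Let $\Sigma\subset\PP^1$ be a finite set containing the zeros of $\varphi$ and the images of the singular fibres, and let $D=\pi^{-1}(\Sigma)_{\mathrm{red}}$. Over $\ov\Q$ the surface $X$ is an iterated blow-up of a ruled surface, so $D$ has simple normal crossings. Hence $\pi^*\Omega_{\PP^1}(\log\Sigma)$ is a subbundle of $\Omega_X(\log D)$. The quotient $\omega$ is a line bundle, of class
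$$
K_X+D-\pi^*(K_{\PP^1}+\Sigma)=K_X+\Lambda=-T.
$$
Now $\Omega_X(\log D)$ is locally generated by logarithmic differentials of rational functions. There are therefore finitely many rational functions $f_i$ such that at each point of $X$ one of the $\mathrm df_i/f_i$ generates $\omega$.

Choose a number field $k$ over which the $f_i$ are defined and for which $k(X)=k(\tau,y)$, where $\tau=t_1/t_0$. The derivation $\partial=\partial/\partial y$ is a rational section of $\omega^{-1}$. Write each $f_i$ as a quotient of elements of $k[\tau,y]$, and let $G(\tau,y)$ be $y$ times the product of all the numerators and denominators.

For each place $v$ of $k$, let $|\cdot|_v$ extend a standard absolute value of $\Q$, and extend it further to $\ov k$. Put $n_v=[k_v:\Q_v]/[k:\Q]$. Fix an adelic metric on $\omega^{-1}$. Below, $c_v\ge1$ are constants, equal to $1$ for almost all $v$.

Choose a non-zero form $\Delta\in\Z[t_0,t_1]$ so divisible that the following hold. It vanishes on $\Sigma$, at $t_0=0$, and wherever $G(\tau,\cdot)$ is identically zero. Over the locus $\Delta\ne0$ in $\PP^1_\Z$, the morphism $\pi$ has a smooth projective model, which $y$ identifies with the trivial $\PP^1$-bundle after base change to the integers of $k$. Finally, $\Delta$ is divisible by every prime lying below a place with $c_v>1$. The finitely many $t$ with $\Delta(t)=0$ cause no difficulty, since $T$ has degree $2$ on a fibre. So fix $t$ with $\Delta(t)\ne0$.

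Discard the $O(1)$ points of the fibre at which $y$ is infinite or is a root of $G(\tau,\cdot)$. For any other point $x$, let $\rho_v(x)$ be the $v$-adic distance from $y(x)$ to a nearest root. We claim that
\begin{equation}\label{two}
\|\partial(x)\|_v\le\frac{\Theta_v}{\max\{1,|y(x)|_v\}^2},\qquad
\|\partial(x)\|_v\le\frac{c_v}{\rho_v(x)},
\end{equation}
where, for a suitable constant $C$,
$$
\Theta_v=c_v\max\{1,\delta_v^{-C}\},\qquad
\delta_v=\frac{|\Delta(t)|_v}{\max\{|t_0|_v,|t_1|_v\}^{\deg\Delta}}.
$$
The first bound holds because $\partial$ and $y^2\partial$ are regular away from $\Delta=0$. For the second, the projectivity of $X$ gives $\|\mathrm df_i/f_i\|_v\ge c_v^{-1}$ at $x$, for some $i$ depending on $x$ and $v$. Thus $\|\partial(x)\|_v\le c_v|(\partial f_i/f_i)(x)|_v$. But $\partial f_i/f_i$ is a sum of boundedly many terms $\pm1/(y-\zeta)$ with $G(\tau,\zeta)=0$, and the claim follows on enlarging $c_v$ at the infinite places.

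For two such points $x,x'$, with coordinates $y,y'$, define
$$
\sigma_v(x,x')=|y-y'|_v^2\,\|\partial(x)\|_v\,\|\partial(x')\|_v.
$$
By \eqref{two} this is at most $\Theta_v^2$ times the square of the chordal distance from $y$ to $y'$. In particular $\sigma_v\le1$ when $v\nmid\infty\Delta(t)$. At each remaining place we sort the points into the following classes.
\begin{itemize}
\item The points with $|y|_v\ge\Theta_v$ form one class. Within it $\sigma_v\le4$.
\item The other points with $\rho_v\le\Theta_v^{-1}$ are classified by their nearest root. Again $\sigma_v\le4$ within each class.
\item The rest have $\Theta_v^{-1}<\rho_v<\Theta_v$, since $0$ is a root. We classify them by their nearest root and by the integer $j$ with $2^j<\rho_v\le2^{j+1}$. The second bound in \eqref{two} gives $\sigma_v\le16c_v^2$ within each class.
\end{itemize}
Taking all places together, the number of classes is
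$$
\prod_{v\mid\infty\Delta(t)}O(\log2\Theta_v)\ll H(t)^\ve.
$$

Let $x\ne x'$ be rational points in one class, with $H_T(x),H_T(x')\le V$. Suppose that they have the same reduction modulo a prime $p\nmid\Delta(t)$. Then $\sigma_v\le p^{-2}$ for $v\mid p$, and the product formula yields
$$
V^{-2}\ll\prod_v\sigma_v(x,x')^{n_v}\ll H(t)^\ve p^{-2}.
$$
Since $\Delta(t)$ has $O(\log2H(t))$ prime factors, there is a prime $p\nmid\Delta(t)$ with $p\ll H(t)^\ve(1+V)$ which is too large for this to be possible. The reduction of the fibre has $p+1$ points over $\mathbb F_p$, so each class contains at most $p+1$ of the points to be counted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
If a prime outside a fixed finite set divides $\varphi(t)$, then $x$ meets $\Lambda$ modulo that prime. Moreover $\Lambda\le\pi^*\{\varphi=0\}$. For the points being counted we therefore have
\begin{equation}\label{rad}
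\rad\varphi(t)\ll H_\Lambda(x)\ll Z^2.
\end{equation}
Consider those with $H_\Lambda(x)\asymp Y'$, for one of $O(\log2Z)$ values $Y'\ge1$. There are $O(Z^\ve)$ non-zero integers of size $O(Z^2)$ with a given radical, and each equals $\varphi(t)$ for $O(Z^\ve)$ points $t$ with $H(t)\le Z$. Hence $O(Z^\ve\min\{Y,Y'\})$ fibres occur. Since $H_T(x)\ll B/Y'$, Lemma \ref{fibre} shows that each contributes $O(Z^\ve(1+B/Y'))$. The theorem follows.
\end{proof}

We shall also use the theorem in the following form.

\begin{lem}\label{hts}
Suppose that $\pi$ has at most two non-reduced geometric fibres, and define the class $\Lambda$ by \eqref{Lam}. Then $O(Z^\ve(B+Y))$ rational points on smooth fibres satisfy $H_{-K_X}(x)\le B$, $H(\pi(x))\le Z$ and $H_\Lambda(x)\le Y$.
\end{lem}

\begin{proof}
A form $\varphi$ as in Theorem \ref{t3} exists. Smooth fibres above $\varphi=0$ contribute $O(B)$, and for the other points we use \eqref{rad}.
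\end{proof}

\section{Conic bundles on cubic surfaces}\label{conic}

The geometry that we need is in \cite[Chapters 8 and 9]{Dol}. Put $h=-K_{\tS}$. A class $D\in\Pic(\tS_{\ov\Q})$ is called a root, a line class or a conic class according as $(D^2,h\cdot D)$ is $(-2,0)$, $(-1,1)$ or $(0,2)$. The map $L\mapsto h-L$ takes line classes bijectively to conic classes. The effective roots are the positive roots of the root system whose simple roots are the $(-2)$-curves. Every line class is represented by an effective divisor supported on negative curves. Since $U$ is the complement of the negative curves in $\tS$, the height attached to any such divisor is $\gg1$ on $U(\Q)$.

Every nef conic class defines a conic bundle on $\tS_{\ov\Q}$. If its singular fibres have $1+\nu_1,1+\nu_2,\ldots$ components, then
\begin{equation}\label{five}
\nu_1+\nu_2+\cdots=5.
\end{equation}
A non-reduced fibre has $\nu_i\ge2$, so there are at most two of them.

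\begin{lem}\label{cub}
Let $F$ be a conic class fixed by the Galois group. Suppose that either $M=2F$, or $M=2F-L$, where $F=2L+E+E'$ for a line class $L$ and effective roots $E,E'$ orthogonal to $F$. Then for $B,Y\ge1$,
$$
\#\{x\in U(\Q):H(x)\le B,\ H_M(x)\le Y\}\ll B^\ve(B+Y).
$$
\end{lem}

\begin{proof}
Suppose that $F\cdot C<0$ for a $(-2)$-curve $C$, and apply the reflection $D\mapsto D+(D\cdot C)C$ to all the classes in the statement. The roots $E,E'$ remain effective, since they are different from $C$. The Hodge index theorem gives $|L\cdot C|\le1$, so $M\cdot C<0$ and $M$ decreases by a multiple of $C$.

After finitely many steps we reach classes $F_0,M_0$ with $F_0\cdot C\ge0$ for every $(-2)$-curve, and $H_{M_0}\ll H_M$ on $U(\Q)$. The class $F_0$ is the unique dominant element in the orbit of $F$ under these reflections, so it is fixed by the Galois group. It is nef, because two line classes have intersection number at most $1$. We may assume that $U(\Q)\ne\emptyset$, and then $F_0$ defines a conic bundle $\pi:\tS\to\PP^1$ over $\Q$.

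In the second case of the lemma one fibre contains $2L_0$, where $L_0$ is an effective divisor representing the image of $L$. Hence $\sum(m_C-1)C\ge L_0$. In both cases \eqref{Lam} gives $H_\Lambda\ll H_{M_0}$ on $U(\Q)$. Finally $U$ avoids the singular fibres, and $H(\pi(x))\ll H(x)$ on $U(\Q)$ because $h-F_0$ is a line class. We conclude by Lemma \ref{hts}.
\end{proof}

\section{Exponential sums and a ternary equation}\label{tools}

Weil's bound and completion show that for an interval $\mathcal I$ and integers $m$ and $b\ge1$,
\begin{equation}\label{weil}
\sum_{\substack{d\in\mathcal I\\ \gcd(d,b)=1}}e\Big(\frac{m\ov d}{b}\Big)\ll\frac{|\mathcal I|\gcd(m,b)}b+b^{1/2+\ve}\gcd(m,b)^{1/2}.
\end{equation}
We also need a large sieve inequality for points lying close to fractions with a fixed denominator. It is proved by Gallagher's method \cite{Gal}.

\begin{lem}\label{sieve}
Let $q$ be a positive integer, and let $Q\ge q$ and $N\ge1$. Let $\alpha_j=u_j/q+\theta_j$, with $u_j\in\Z$ and $\theta_j\ll Q/(qN)$. Suppose that $|\theta_i-\theta_j|\gg1/N$ whenever $i\ne j$ and $u_i\equiv u_j\pmod q$. Then for any complex numbers $c_n$,
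$$
\sum_j\Big|\sum_{|n|\le N}c_ne(n\alpha_j)\Big|^2\ll Q\sum_{\substack{n\equiv n'\ (\mathrm{mod}\ q)\\|n-n'|\le qN/Q}}|c_nc_{n'}|.
$$
\end{lem}

\begin{proof}
Let $f(\alpha)=\sum c_ne(n\alpha)$ and $\Theta=Q/(qN)\ge1/N$. We have
$$
|f(\alpha)|^2\ll\int_\alpha^{\alpha+1/N}\big(N|f(z)|^2+N^{-1}|f'(z)|^2\big)\,\mathrm dz.
$$
By the spacing hypothesis, the sum in the lemma is
$$
\ll\sum_{u\bmod q}\int_{-\infty}^\infty\Phi(\theta/\Theta)\big(N|f(u/q+\theta)|^2+N^{-1}|f'(u/q+\theta)|^2\big)\,\mathrm d\theta.
$$
Here $\Phi\ge0$ is a Schwartz function which is at least $1$ on a sufficiently long fixed interval about $0$, and whose Fourier transform is supported in $[-1,1]$. On expanding the squares, the sum over $u$ forces $n\equiv n'\pmod q$ and the integral forces $|n-n'|\le1/\Theta$. Each surviving term is $O(Nq\Theta|c_nc_{n'}|)$, and $Nq\Theta=Q$.
\end{proof}

The next result is a variant of estimates in \cite{HB03} and \cite{Br}.

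\begin{lem}\label{tern}
Let $N_i,Z_i>0$ for $1\le i\le3$, and put $N=N_1N_2N_3$ and $Z=Z_1Z_2Z_3$. The equation
$$
n_1z_1^2+n_2z_2^2+n_3z_3^2=0
$$
has $O(N^{2/3+\ve}Z^{1/3})$ solutions in non-zero integers with $|n_i|\le N_i$, $|z_i|\le Z_i$ and $\gcd(z_1,z_2,z_3)=1$.
\end{lem}

\begin{proof}
The bound can be summed over the value of $\gcd(n_1,n_2,n_3)$ and over dyadic subintervals. So we may assume that $\mathbf n$ is primitive, that $|n_i|\asymp N_i$ and that $|z_i|\asymp Z_i$.

For fixed $\mathbf z$, \cite[Lemma 3]{HB84} shows that there are $O(1+N/\max_iN_iZ_i^2)$ primitive solutions $\mathbf n$. The maximum is at least $N^{1/3}Z^{2/3}$, so the total is $O(Z+N^{2/3}Z^{1/3})$.

For fixed $\mathbf n$, \cite[Theorem 6]{BHB} bounds the number of primitive solutions $\mathbf z$ by
$$
O\big(N^\ve(1+\Delta_0^{1/2}Z^{1/3}N^{-1/3})\big),\qquad \Delta_0=\gcd(n_1n_2,n_1n_3,n_2n_3).
$$
Now $\Delta_0=g_1g_2g_3$, where the $g_i=\gcd(n_j,n_k)$ are pairwise coprime, and $O(N/(g_1g_2g_3)^2)$ vectors $\mathbf n$ have given values of the $g_i$. Hence $\sum_{\mathbf n}\Delta_0^{1/2}\ll N$, and the total is $O(N^{1+\ve}+N^{2/3+\ve}Z^{1/3})$. The lemma follows, since $\min\{N,Z\}\le N^{2/3}Z^{1/3}$.
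\end{proof}

\section{Proof of Theorem \ref{t1}: the universal torsor}\label{torsor}

Until the end of \S\ref{end}, $S$ is the surface \eqref{S}. On $U$ none of $x_0,x_1,x_2,x_3$, $x_0+x_1$, $x_0+x_2$ vanishes. Given $x\in U(\Q)$, let $(y_0,y_1,y_2)$ be the primitive integer vector proportional to $(x_0,x_1,x_2)$ with $y_1>0$. The integers
\begin{gather*}
b_1=\gcd(y_1,y_2),\qquad b_2=\gcd(y_1,y_0+y_2),\\
m=\gcd(y_0,y_1),\qquad n=\gcd(y_0,y_2)
\end{gather*}
are pairwise coprime, so we may write
$$
y_0=mnu,\quad y_1=mb_1b_2\xi_3,\quad y_2=nb_1d_1,\quad y_0+y_2=nb_2d_2.
$$
Put $a=\gcd(n,u)$ and $r=\gcd(m,nu+b_1b_2\xi_3)$, and write
$$
n=a\xi_4,\quad u=a\xi_1,\quad m=r\xi_2,\quad nu+b_1b_2\xi_3=rw.
$$
We obtain eleven non-zero integers, all positive except perhaps $\xi_1,d_1,d_2,w$, which satisfy
\begin{align}
b_2d_2&=b_1d_1+ar\xi_1\xi_2,\label{T1}\\
rw&=a^2\xi_1\xi_4+b_1b_2\xi_3.\label{T2}
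\end{align}
By the definitions of $n$ and $m$, the three terms in each equation are pairwise coprime. The definitions of $b_1,b_2,a,r$ give in addition
$$
\gcd(\xi_2\xi_3,\xi_4d_1d_2)=\gcd(\xi_1,\xi_4)=\gcd(\xi_2,w)=1.
$$
Thus $\xi_1\xi_2\xi_3$ is coprime to $d_1d_2w\xi_4$. Solving \eqref{S} for $x_3$, we find that $x$ has the primitive coordinates
\begin{equation}\label{mon}
\begin{aligned}
x_0&=a^2r\xi_1^2\xi_2^2\xi_3\xi_4,&x_1&=b_1b_2r\xi_1\xi_2^2\xi_3^2,\\
x_2&=ab_1d_1\xi_1\xi_2\xi_3\xi_4,&x_3&=d_1d_2w\xi_4.
\end{aligned}
\end{equation}

The six greatest common divisors correspond to the six blow-ups which produce $\tS$ from $\PP^2$. Their centres are $(1:0:0)$, $(1:0:-1)$, $(0:0:1)$ and $(0:1:0)$, followed by the direction $y_0=0$ at $(0:1:0)$ and the direction $y_0+y_1=0$ at $(0:0:1)$. Accordingly each variable belongs to a curve on $\tS$, which we denote by the same letter. The $\xi_i$ are the $(-2)$-curves and the other seven are the lines. The pairs of curves which meet are
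$$
\xi_1\xi_2,\quad\xi_2\xi_3,\quad r\xi_2,\quad a\xi_1,\quad a\xi_4,\quad rw,\quad b_i\xi_3,\quad b_id_i,\quad d_i\xi_4,\quad d_iw\qquad(i=1,2).
$$
If we perform the blow-ups over $\Z$, then the absolute value of each variable $z$ is the product of the local heights of $x$ with respect to the curve $z$ at the finite places. The local height at the real place is bounded below, and so $|z|\ll H_z(x)$.

It suffices to count points with $B/2<H(x)\le B$, where $B\ge2$. By \eqref{mon} we have $1\ll H_z(x)\ll B$ for each variable. At the cost of a factor $(\log B)^{11}$ we may therefore fix numbers
$$
A,\ R,\ W,\ B_1,\ B_2,\ D_1,\ D_2,\ X_1,\ldots,X_4\ \ge1,
$$
attached to $a,r,w,b_1,b_2,d_1,d_2,\xi_1,\ldots,\xi_4$, and count only the points with $|a|\le A\asymp H_a(x)$, and similarly for the other variables. The linear equivalences expressed by \eqref{T1}--\eqref{mon} give
\begin{gather}
B_1D_1\asymp B_2D_2\asymp ARX_1X_2,\qquad RW\asymp A^2X_1X_4\asymp B_1B_2X_3,\label{r1}\\
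B\asymp A^2RX_1^2X_2^2X_3X_4\asymp B_1B_2RX_1X_2^2X_3^2\asymp AB_iD_iX_1X_2X_3X_4.\label{r2}
\end{gather}
The automorphism $x_2\mapsto-x_0-x_2$ of $S$ exchanges $(b_1,d_1)$ with $(b_2,-d_2)$ and changes $H$ by a bounded factor. Hence we may also assume that $B_1\le B_2$.

Finally, at the cost of another factor $(\log B)^2$, we fix the actual sizes of two variables:
$$
R_0\le r<2R_0,\qquad D_0\le|d_2|<2D_0,
$$
where $1\le R_0\le R$ and $1\le D_0\le D_2$. Let $\mathcal N$ be the number of points satisfying all these conditions. We must prove that $\mathcal N\ll B^{1+\ve}$.

\section{Proof of Theorem \ref{t1}: three conic bundles}

Consider the maps
\begin{align*}
(x_0+x_1:x_3)&=(r^2\xi_1\xi_2^2\xi_3:d_1d_2\xi_4),\\
(x_0:x_1)&=(a^2\xi_1\xi_4:b_1b_2\xi_3),\\
(x_2:x_3)&=(ab_1\xi_1\xi_2\xi_3:d_2w).
\end{align*}
In each case the two divisors on the right are disjoint and have degree $2$, so the map is a conic bundle on $\tS$. By \eqref{five}, all its other fibres are reduced. We apply Theorem \ref{t3} with $\varphi=t_0t_1$ and $Y=Z=2B$. It gives $\mathcal N\ll B^{1+\ve}$ unless
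\begin{align}
B&\le R_0D_0D_1X_1X_2X_3X_4,\label{c0}\\
B&\le AB_1B_2X_1X_3X_4,\label{c1}\\
B&\le AB_1D_0WX_1X_2X_3.\label{c2}
\end{align}
We assume these three inequalities from now on. Put
$$
J=\frac{R_0D_0}{D_1},\qquad M=JAX_1,\qquad N=JA^2X_1,\qquad Q=B_1^2X_3.
$$

\begin{lem}\label{size}
We have
\begin{gather}
D_0X_2\ll B_1,\qquad MX_2\ll B_1D_0,\label{s1}\\
R_0^2\ll N,\qquad NX_4\ll QR_0,\label{s2}\\
B_1X_3Q\,(1+B_1/M)\ll B.\label{s3}
\end{gather}
\end{lem}

\begin{proof}
Comparing \eqref{c1} with \eqref{r2} gives $D_2X_2\ll B_1$. By \eqref{r1} we have $MX_2/D_0\le ARX_1X_2/D_1\asymp B_1$. This proves \eqref{s1}.

Comparing \eqref{c2} with \eqref{r2} gives $D_1X_4\ll D_0W\asymp D_0A^2X_1X_4/R$, whence $R_0R\ll N$. Moreover
$$
\frac{NX_4}{R_0}\le\frac{D_2A^2X_1X_4}{D_1}\asymp\frac{D_2B_1B_2X_3}{D_1}\asymp Q.
$$
This proves \eqref{s2}.

The first conic bundle shows that $D_1D_2X_4\asymp R^2X_1X_2^2X_3$, so \eqref{c0} implies $B\ll R^3X_1^2X_2^3X_3^2$. As $B_1\le B_2$, it follows from \eqref{r2} that
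$$
(B_1X_3Q)^2\le(B_1B_2)^3X_3^4\asymp\frac{B^3}{R^3X_1^3X_2^6X_3^2}\ll B^2.
$$
Next, \eqref{c0} and \eqref{r2} give $R_0D_0\gg AB_1$. Hence
$$
M\gg\frac{A^2B_1X_1}{D_1}\asymp\frac{AB_1^2}{RX_2},
$$
and so $B_1^2X_3Q/M\ll B_1^2RX_2X_3^2\ll B$, by \eqref{r2} again. This proves \eqref{s3}.
\end{proof}

\section{Proof of Theorem \ref{t1}: summations}

Write $b=b_1$, $d=d_2$ and $q=b^2\xi_3$. Note that $q\le Q$.

\subsection{Summation over $d_1$, $b_2$ and $w$}

Equation \eqref{T1} gives $b_2\equiv ar\xi_1\xi_2\ov d\pmod b$, where $\ov d$ is the inverse of $d$ modulo $b$. Then \eqref{T2} gives
$$
w\equiv a^2\xi_1\xi_4\ov r+b\xi_3\,a\xi_1\xi_2\ov d\pmod q,
$$
where $\ov r$ is the inverse of $r$ modulo $q$. On the other hand, eliminating $b_2$ from the two equations gives
$$
\frac wq=\frac{a^2\xi_1\xi_4}{qr}+\frac{a\xi_1\xi_2}{bd}+\frac{d_1}{rd}.
$$
We deduce that
\begin{equation}\label{mod1}
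\frac{d_1}{rd}\equiv a^2\xi_1\alpha+a\xi_1\beta\pmod1,
\end{equation}
where
$$
\alpha=\frac{\xi_4\ov r}q-\frac{\xi_4}{qr},\qquad\beta=\frac{\xi_2\ov d}b-\frac{\xi_2}{bd}.
$$
For fixed $b$ and $\xi_3$, the number $\alpha$ depends only on $(r,\xi_4)$, and $\beta$ depends only on $(d,\xi_2)$.

The variables $b_2,w$ are determined by the other nine, and $|d_1/(rd)|\le1/J$. Let $\Phi\ge0$ be a Schwartz function with $\Phi\ge1$ on $[-1,1]$ and with $\widehat\Phi$ supported in $[-1,1]$. If $\gamma$ denotes the right side of \eqref{mod1}, then the number of possible $d_1$ is at most
$$
\sum_{l\in\Z}\Phi\big(J(\gamma+l)\big)=\frac1J\sum_{|j|\le J}\widehat\Phi(j/J)e(j\gamma).
$$
We sum this non-negative quantity over the remaining eight variables, in their ranges, retaining only the conditions
$$
\gcd(a\xi_1,b)=\gcd(d\xi_2,b)=\gcd(r,q\xi_4)=1.
$$
These ranges and conditions are understood in all the sums below. By \eqref{r2}, the term $j=0$ contributes
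$$
\ll J^{-1}AB_1R_0D_0X_1X_2X_3X_4=AB_1D_1X_1X_2X_3X_4\ll B.
$$
If $J<1$ there are no other terms. Otherwise $\mathcal N\ll B+|E|$, where
\begin{equation}\label{E}
E=\frac1J\sum_{b,\xi_3}\ \sum_{r,\xi_4}\ \sum_{0<|n|\le N}c_ne(n\alpha).
\end{equation}
The coefficients depend on $b$, and are given by
$$
c_n=\sum_{\substack{ja^2\xi_1=n\\0<|j|\le J}}\widehat\Phi(j/J)I(ja\xi_1),\qquad I(m)=\sum_{d,\xi_2}e(m\beta).
$$

\subsection{Summation over $d$ and $\xi_2$}

\begin{lem}\label{I}
For $b\le B_1$ and $|m|\le M$ we have
$$
b\,|I(m)|^2\ll B^\ve B_1^2X_2^2\gcd(m,b).
$$
Moreover
$$
b\sum_{|m|\le M}|I(m)|^2\ll B^\ve(M+B_1)B_1D_0X_2.
$$
\end{lem}

\begin{proof}
Put $\kappa=\xi_2/(bd)$. By \eqref{s1} we have $\kappa\ll B_1/(bM)$. For fixed $\xi_2$, the function $e(-m\kappa)$ of $d$ therefore has total variation $O(B_1/b)$. We apply partial summation to \eqref{weil}. The first term in \eqref{weil} arises from the zero frequency in the completion, which is a constant multiple of $|\mathcal I|$, and so it does not pick up this variation. Thus
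$$
I(m)\ll X_2\Big(\frac{D_0\gcd(m,b)}b+\frac{B_1}b\,b^{1/2+\ve}\gcd(m,b)^{1/2}\Big).
$$
Since $D_0\ll B_1$, the first assertion follows.

For the second, let $P$ be the number of $(d,\xi_2,d',\xi_2')$ with $\xi_2d'\equiv\xi_2'd\pmod b$. The divisor bound and \eqref{s1} give
$$
P\ll B^\ve D_0X_2(1+D_0X_2/b)\ll B^\ve D_0X_2B_1/b.
$$
Cover $[-M,M]$ by $O(B_1/b)$ intervals of length $bM/B_1$. On one with centre $m_0$ we have $(m-m_0)\kappa\ll1$, and
$$
I(m)=\sum_{l\ge0}\frac{(-2\pi i(m-m_0))^l}{l!}\sum_{d,\xi_2}\kappa^le(-m_0\kappa)\,e\Big(\frac{m\xi_2\ov d}b\Big).
$$
The inner sum has period $b$ in $m$, and the sum of its squared modulus over a period is at most $bP\max|\kappa|^{2l}$. By Minkowski's inequality, each interval contributes $O((1+M/B_1)bP)$ to $\sum|I(m)|^2$. The total is $O((M+B_1)P)$, as required.
\end{proof}

\subsection{Summation over $r$ and $\xi_4$}

We check that the points $\alpha$ satisfy the hypotheses of Lemma \ref{sieve}. By \eqref{s2} we have $\xi_4/(qr)\ll Q/(qN)$. If $(r,\xi_4)$ and $(r',\xi_4')$ are distinct coprime pairs with $\xi_4\ov r\equiv\xi_4'\ov{r'}\pmod q$, then $\xi_4r'-\xi_4'r$ is a non-zero multiple of $q$. Hence
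$$
\Big|\frac{\xi_4}{qr}-\frac{\xi_4'}{qr'}\Big|\ge\frac1{rr'}\gg\frac1N,
$$
by \eqref{s2} again.

Now apply Cauchy's inequality to \eqref{E}, using
$$
\sum_{b,\xi_3}\sum_{r,\xi_4}\frac1b\ll B^\ve R_0X_3X_4,
$$
and then apply Lemma \ref{sieve}. We obtain
\begin{equation}\label{CS}
|E|^2\ll B^\ve J^{-2}R_0X_3X_4Q\,(\Sigma_0+\Sigma_1),
\end{equation}
where
$$
\Sigma_0=\sum_{b,\xi_3}b\sum_n|c_n|^2,\qquad
\Sigma_1=\sum_{b,\xi_3}b\sum_{0<|k|\le N/Q}\ \sum_{n-n'=kb^2\xi_3}|c_nc_{n'}|.
$$

\section{Proof of Theorem \ref{t1}: conclusion}\label{end}

By the divisor bound and the second part of Lemma \ref{I},
$$
\Sigma_0\ll B^\ve\sum_{b,\xi_3}b\sum_{|m|\le M}|I(m)|^2\ll B^\ve(M+B_1)B_1^2D_0X_2X_3.
$$
Since $R_0D_0M=J^2AD_1X_1$, the contribution of $\Sigma_0$ to \eqref{CS} is
$$
\ll B^\ve\cdot AB_1D_1X_1X_2X_3X_4\cdot B_1X_3Q\,(1+B_1/M)\ll B^{2+\ve},
$$
by \eqref{r2} and \eqref{s3}.

For $\Sigma_1$ we use the first part of Lemma \ref{I}. Write $n=ua^2$ and $n'=u'a'^2$, where $u=j\xi_1$ and $u'=j'\xi_1'$. Each value of $u$ or $u'$ arises $O(B^\ve)$ times, and
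\begin{equation}\label{off}
ua^2-u'a'^2=k\xi_3b^2.
\end{equation}
As $aa'$ is coprime to $b$, we have $\gcd(u,b)=\gcd(u',b)=g$, say. It follows that
$$
\Sigma_1\ll B^\ve B_1^2X_2^2\sum g,
$$
where the sum is over the solutions of \eqref{off} in non-zero integers with $\gcd(aa',b)=1$ and
$$
|u|,|u'|\le JX_1,\quad a,a'\le A,\quad b\le B_1,\quad|k|\le N/Q,\quad\xi_3\le X_3.
$$
We rewrite \eqref{off} as
$$
(u/g)a^2-(u'/g)a'^2-(k\xi_3g)(b/g)^2=0.
$$
The non-zero integer $k\xi_3g$ determines $k,\xi_3,g$ up to $O(B^\ve)$ possibilities. So Lemma \ref{tern} shows that the terms with $G\le g<2G$ contribute
$$
\ll B^\ve G\Big(\frac{J^2X_1^2}{G^2}\cdot\frac{NX_3G}Q\Big)^{2/3}\Big(\frac{A^2B_1}G\Big)^{1/3}=B^\ve\frac{J^2A^2X_1^2}{B_1}
$$
to $\sum g$. Summing over dyadic $G$ gives $\Sigma_1\ll B^\ve J^2A^2B_1X_1^2X_2^2$. The contribution of $\Sigma_1$ to \eqref{CS} is therefore
$$
\ll B^\ve\cdot A^2RX_1^2X_2^2X_3X_4\cdot B_1Q\ll B^{2+\ve},
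$$
once more by \eqref{r2} and \eqref{s3}. Thus $E\ll B^{1+\ve}$, and Theorem \ref{t1} is proved.

\section{Proof of Theorems \ref{t2} and \ref{t4}}\label{last}

\subsection{Cubic surfaces}

Let $\ell,e_1,\ldots,e_6$ be an orthogonal basis of $\Pic(\tS_{\ov\Q})$ with $\ell^2=1$, $e_i^2=-1$ and $h=3\ell-\sum e_i$. Put $E_{ij}=e_i-e_j$. The line classes are
$$
e_i,\qquad\ell_{ij}=\ell-e_i-e_j,\qquad c_i=2\ell-\sum_{j\ne i}e_j.
$$
Suppose that $S$ is split. Lemma \ref{cub} applies to $P(L)=2(h-L)$, for any line class $L$. If $i,j,k,l$ are distinct and $E_{ij},E_{kl}$ are effective, then it also applies to
$$
M_{ijkl}=3\ell-e_i-2e_j-e_k-2e_l,
$$
on taking $L=\ell_{ik}$ and $F=2\ell_{ik}+E_{ij}+E_{kl}$.

Root subsystems of $\mathbf E_6$ of the same type are conjugate under the Weyl group \cite[Chapter 9]{Dol}. Hence the basis may be chosen so that the subdiagram in Theorem \ref{t2} consists of the following roots:
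$$
\begin{array}{ll@{\qquad}ll}
2\A_1:&E_{12},E_{34};&\A_2+\A_1:&E_{12},E_{23},E_{56};\\
\A_4:&E_{12},E_{23},E_{34},E_{45};&3\A_1:&E_{12},E_{34},E_{56};\\
2\A_2:&E_{12},E_{23},E_{45},E_{56}.
\end{array}
$$
In these five cases, taken in order, we use the identities
\begin{align*}
2M_{1234}+3P(\ell_{24})&=6h-2E_{12}-2E_{34},\\
6M_{1256}+3P(\ell_{36})+P(\ell_{56})+P(e_4)+P(c_4)&=14h-2E_{12}-10E_{23},\\
4M_{1234}+P(\ell_{45})+P(e_6)+P(c_6)&=8h-4E_{25}-2E_{45},\\
2(M_{1234}+M_{1256}+M_{3456})+P(\ell_{24})+P(\ell_{26})+P(\ell_{46})&=10h,\\
M_{1245}&=h-E_{23}-E_{56}.
\end{align*}
Counted with multiplicity, the left sides have $5$, $12$, $7$, $9$ and $1$ terms. The roots subtracted on the right are effective, so their heights are $\gg1$ on $U(\Q)$. It follows that every $x\in U(\Q)$ with $H(x)\le B$ satisfies $H_M(x)\ll B^\theta$ for at least one class $M$ on the left, where $\theta$ is $6/5$, $14/12$, $8/7$, $10/9$ or $1$, respectively. Lemma \ref{cub} now gives the bounds in the table.

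Suppose finally that $S$ is not necessarily split, but has a Galois-stable pair of singular points. Their fundamental cycles are orthogonal effective roots, which we may take to be $E_{12}$ and $E_{34}$. The only line class having intersection number $1$ with both is $\ell_{13}$. Hence $\ell_{13}$ and $\ell_{24}=\ell_{13}+E_{12}+E_{34}$ are fixed by the Galois group. So are the two conic classes underlying the first identity, and the argument goes through unchanged. This completes the proof of Theorem \ref{t2}.

\subsection{Heron triangles}

Let $X$ be the minimal desingularisation of the surface
$$
w^2=L_1L_2L_3L_4,\qquad L_4=L_1+L_2+L_3,
$$
a double cover of $\PP^2$. Then $h=-K_X$ is the pull-back of a line. Let $C_i$ be the curve above $L_i=0$, and let $D_{ij}$ be the $(-2)$-curve above $L_i=L_j=0$. Put $C=\sum C_i$ and $D=\sum_{i<j}D_{ij}$. The divisors of $L_i$ and $w$ show that $h\sim2C_i+\sum_{j\ne i}D_{ij}$ and $2h\sim C+D$.

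The lines through the point $L_i=L_j=0$ give a conic bundle of class $h-D_{ij}$. Its only multiple components are $C_i$ and $C_j$, so \eqref{Lam} gives
$$
\Lambda_{ij}=2h-2D_{ij}-C_i-C_j.
$$
For each of the three partitions $\{i,j\}\cup\{k,l\}$ of $\{1,2,3,4\}$, the function $L_iL_j/w$ gives a conic bundle with fibres $C_i+D_{ij}+C_j$ and $C_k+D_{kl}+C_l$. Its other fibres contain no $(-2)$-curve, so all its fibres are reduced, and $\Lambda_{ij|kl}=C+D_{ij}+D_{kl}$. Therefore
$$
2\sum\Lambda_{ij}+\sum\Lambda_{ij|kl}=2(6h+D)+(6h-2D)=18h,
$$
with fifteen terms on the left.

The negative curves of $X$ lie above the lines $L_i=0$ and the three diagonals $L_i+L_j=0$, where $i<j\le3$. Points with $L_1,L_2,L_3>0$ therefore lie on smooth fibres of all nine bundles. By Lemma \ref{hts}, there are $O(B^{6/5+\ve})$ such points of height at most $B$.

A Heron triangle with sides $s_1,s_2,s_3$ and perimeter $p$ gives such a point, on taking $L_i=p-2s_i$ for $i\le3$ and taking $w$ to be four times the area. The triangle is determined by this point and by $g=\gcd(L_1,L_2,L_3)$, and the point has height $O(p/g)$. Summing $(B/g)^{6/5+\ve}$ over $g$ proves Theorem \ref{t4}.

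\end{document}
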